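\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Obj}{\mathcal{D}}
\newcommand{\Cli}{\mathcal{C}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\loc}{\mathbf{loc}}
\newcommand{\pla}{\mathbf{pla}}
\newcommand{\cen}{\mathbf{cen}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\DNC}{\textsc{Disjoint Network Coverage}}

\title{A short proof of the Marx--Pilipczuk theorem\\ on planar facility location problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marx and Pilipczuk showed that \DNC, a common generalization of many packing and covering problems in planar graphs, can be solved in time $d^{\Oh(\sqrt{k})}$ times a polynomial, where $k$ out of $d$ objects are to be chosen. We give a short proof of this theorem in its full generality. The original proof builds a separating curve using sphere cut decompositions, and limits the number of possible curves by a topological analysis of three types of Voronoi vertices. Our proof needs no curves and no such case analysis. It uses the Lipton--Tarjan separator theorem, Euler's formula, and one parity observation about rooted spanning forests.
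\end{abstract}

\section{Introduction}

Many problems that ask for the best choice of $k$ among $n$ items can be solved in time $n^{\Oh(\sqrt{k})}$ when the input lives in the plane or in a planar graph. For facility location with arbitrary distances, the square root does not come from the input, which may have no small separator. It comes from a planar graph of size $\Oh(k)$ defined by the unknown solution, whose separator is found by exhaustive search. Searching over separators appears in the Euclidean algorithms of Hwang, Chang, and Lee~\cite{HCL}, and in the approximation schemes of Adamaszek and Wiese~\cite{AW} and Har-Peled~\cite{HP}.

Building on Har-Peled's use of Voronoi diagrams, Marx and Pilipczuk~\cite{MP} developed this approach for edge-weighted planar graphs. Graphs are considerably harder to handle than point sets in the plane, because one Voronoi region can surround others. We know of no proof of their theorem other than the original one. Later work on planar graphs imports parts of it: Cohen-Addad, Pilipczuk, and Pilipczuk~\cite{CPP} use its Voronoi diagram, and Pilipczuk, van Leeuwen, and Wiese~\cite{PLW} also use its separators and its classification of branching points. Cohen-Addad et al.~\cite{CMRR} give a related algorithm for $k$-median in the Euclidean plane, again based on separating curves.

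\medskip\noindent\textbf{Algorithmic results.}
We give a new proof of the main theorem of~\cite{MP}, stated below as Theorem~\ref{thm:main}. It concerns choosing $k$ out of $d$ connected \emph{objects} in a planar graph, subject to a disjointness condition, so that the prizes of the covered \emph{clients} minus the costs of the objects are as large as possible. Nothing is weakened: the objects in the input may overlap and have different radii, costs and prizes may be negative, and only $d$ is raised to the power $\Oh(\sqrt{k})$. Hence all the consequences derived in~\cite[Section~3.2]{MP} follow, among them the algorithms for packing connected vertex sets, disks, or polygons, and for covering with metric balls. The constant we obtain in the exponent is somewhat larger than the original one.

\medskip\noindent\textbf{Our techniques.}
The original proof spends its effort on three tasks. It classifies the vertices of the Voronoi diagram into three types and bounds the candidates of each type by a separate topological argument~\cite[Sections~4.4--4.5]{MP}. It obtains a balanced noose from a sphere cut decomposition, with additional work for bridges and loops~\cite[Sections~4.6--4.7]{MP}. Finally, it turns the noose into a closed walk and studies the two sides of this walk~\cite[Sections~4.8--4.9]{MP}.

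We do not ask the separator to be a curve. Let $T$ be the forest that joins every vertex to its nearest object of the solution, and let $H$ be the dual graph without the edges of $T$. We take an ordinary vertex separator $X$ of $H$, which is a set of faces, and delete all ancestors in $T$ of the corners of these faces. Two things must be shown: that this separates the graph, and that $X$ can be guessed from few candidates. Both come from Lemma~\ref{lem:boundary}. The boundary of a set of faces has no vertex of degree one, so by following it down the forest we always reach an edge of $H$. Consequently, a cut of $H$ depends only on the few objects whose regions it touches, and after guessing these objects we are left with $\Oh(d)$ candidate faces.

Several ingredients are inherited. The overall scheme of guessing and recursing, the Voronoi partition with its spanning trees, the pruned dual graph, and the idea of restricting attention to a few important faces come from~\cite{MP}; we prove everything we need about them. Separating a triangulation by the root paths of the corners of a face is classical when $T$ is a single tree~\cite{LT,Epp,Tho}, and similar paths appear as \emph{spokes} in~\cite{HP,PLW,CPP}. The parity observation is an instance of the standard duality between cuts and cycles. Our contribution is to show that it can replace the topological part of the proof.

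\section{The general problem}

Let $G$ be a planar graph on $n$ vertices with positive edge weights, and let $\dist$ denote distance in $G$. An instance of \DNC\ consists of $G$, an integer $k\geq 0$, and two families.
\begin{itemize}
\item A family $\Obj$ of $d$ \emph{objects}. An object $p$ has a cost $\lambda(p)\in\mathbb{R}$, a radius $r(p)\geq 0$, and a nonempty location $\loc(p)\subseteq V(G)$ that induces a connected subgraph.
\item A family $\Cli$ of $c$ \emph{clients}. A client $q$ has a prize $\pi(q)\in\mathbb{R}$, a sensitivity $s(q)\in\mathbb{R}$, and a placement $\pla(q)\in V(G)$.
\end{itemize}
An object $p$ \emph{covers} a client $q$ if $\dist(\pla(q),\loc(p))\leq s(q)+r(p)$. A family $\Fam\subseteq\Obj$ is \emph{normal} if $\dist(\loc(p),\loc(p'))>|r(p)-r(p')|$ for all distinct $p,p'\in\Fam$. For equal radii, this just says that the locations are disjoint. The \emph{revenue} of $\Fam$ is
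\[
\Pi(\Fam,\Cli)=\sum_{\substack{q\in\Cli\text{ covered by}\\ \text{some }p\in\Fam}}\pi(q)\;-\;\sum_{p\in\Fam}\lambda(p).
\]
The task is to find a normal family of exactly $k$ objects with maximum revenue. We denote this maximum by $\Val(\Obj,\Cli,k)$; it is $-\infty$ if there is no such family.

\begin{theorem}[{main result, \cite[Theorem~3.1]{MP}}]\label{thm:main}
There is a deterministic algorithm for \DNC\ that runs in time $d^{\Oh(\sqrt{k})}\cdot(c+n)^{\Oh(1)}$ and uses polynomial space.
\end{theorem}

\section{The main algorithm: proof of Theorem~\ref{thm:main}}

\subsection{Notation and general definitions}

A \emph{triangulation} is a simple plane graph on at least four vertices in which every face is a triangle. We call the vertices of a face its \emph{corners} and the edges its \emph{sides}. The dual $G^*$ of a triangulation $G$ is a connected $3$-regular planar graph whose vertices are the faces of $G$. We identify each edge of $G$ with its dual edge. In a rooted forest, every vertex counts as its own ancestor and descendant.

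Besides elementary facts about plane graphs, we use only the following result.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:LT}
Every planar graph with $N$ vertices and nonnegative vertex weights has a set of at most $\sqrt{8N}$ vertices after whose removal each component carries at most $2/3$ of the total weight.
\end{theorem}

For an object $p$ and a vertex $v$, put $\phi_p(v)=\dist(v,\loc(p))-r(p)$. Since $\phi_p$ equals $-r(p)$ on $\loc(p)$, the two conditions in the problem can be restated as follows.
\begin{itemize}
\item[(C)] An object $p$ covers a client $q$ if and only if $\phi_p(\pla(q))\leq s(q)$.
\item[(N)] A family $\Fam$ is normal if and only if $\phi_p(v)<\phi_{p'}(v)$ for all distinct $p,p'\in\Fam$ and all $v\in\loc(p)$.
\end{itemize}

\subsection{Simplifying assumptions}

We may assume that $G$ is a triangulation. To achieve this, delete loops, keep only the lightest among parallel edges, add isolated vertices if $n<4$, and then add edges until the graph is maximal planar. Give the new edges a weight larger than all the numbers $r(p)$ and $r(p)+s(q)$. Then neither covering nor normality changes.

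We fix a linear order on $\Obj$ for breaking ties. For every object $p$ we also fix a vertex $\cen(p)\in\loc(p)$, a face $f_p$ with corner $\cen(p)$, and a spanning tree $T_p$ of $G$ rooted at $\cen(p)$. To build $T_p$, start with a spanning tree of $G[\loc(p)]$, and let the parent of each $v\notin\loc(p)$ be the next vertex on a shortest path from $v$ to $\loc(p)$. For $\Fam\subseteq\Obj$ we write $A_\Fam=\{f_p : p\in\Fam\}$.

\subsection{Voronoi partitions}

Let $\Fam$ be a nonempty normal family. The \emph{owner} of a vertex $v$ in $\Fam$ is the object $p\in\Fam$ that minimizes $\phi_p(v)$, with ties broken by the fixed order. The \emph{region} $M_\Fam(p)$ is the set of vertices owned by $p$.

\begin{lemma}\label{lem:region}
For every $p\in\Fam$, the region $M_\Fam(p)$ contains $\loc(p)$ and is closed under taking parents in $T_p$. In particular, it is connected.
\end{lemma}
\begin{proof}
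By (N) we have $\loc(p)\subseteq M_\Fam(p)$. Let $u$ be the parent in $T_p$ of some $v\in M_\Fam(p)$. If $v\in\loc(p)$, then $u\in\loc(p)$. Otherwise, moving from $v$ to $u$ decreases $\phi_p$ by exactly the weight of $uv$, and decreases every other $\phi_{p'}$ by at most this weight. Hence $p$ owns $u$ as well.
\end{proof}

Thus the trees $T_p[M_\Fam(p)]$ for $p\in\Fam$ form a rooted spanning forest of $G$ with $|\Fam|$ components, which we denote by $T_\Fam$. Discarding objects does not disturb this forest on the regions of the objects that remain.

\begin{lemma}\label{lem:sub}
Let $\emptyset\neq\Q\subseteq\Fam$ and $U=\bigcup_{p\in\Q}M_\Fam(p)$. Every vertex of $U$ has the same ancestors in $T_\Q$ as in $T_\Fam$, and they all lie in $U$. Moreover, $T_\Q[U]=T_\Fam[U]$.
\end{lemma}
\begin{proof}
If $p\in\Q$ owns $v$ in $\Fam$, then it also owns $v$ in $\Q$. By Lemma~\ref{lem:region}, in both forests the path from $v$ to its root is the path from $v$ to $\cen(p)$ in $T_p$, and this path stays in $M_\Fam(p)$. The last claim follows because the edges of a rooted forest are the pairs formed by a vertex and its parent.
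\end{proof}

\subsection{Cuts in the dual graph}

Let $H_\Fam$ be the graph $G^*$ with the edges of $T_\Fam$ deleted. For a set $Z$ of faces, the \emph{boundary} $\partial Z$ is the set of edges of $G$ lying between a face in $Z$ and a face outside $Z$. So the edges of $H_\Fam$ that leave $Z$ are exactly those in $\partial Z\setminus E(T_\Fam)$. The next lemma is the key to the proof. It says that these edges control the rest of the boundary.

\begin{lemma}\label{lem:boundary}
Every endpoint of an edge in $\partial Z$ is an ancestor, in $T_\Fam$, of an endpoint of an edge in $\partial Z\setminus E(T_\Fam)$.
\end{lemma}
\begin{proof}
Let $v$ be incident with an edge of $\partial Z$, and let $u$ be a deepest descendant of $v$ with the same property. Going once around $u$, we enter $Z$ as often as we leave it, so $u$ is incident with at least two edges of $\partial Z$. None of them leads to a child of $u$, and at most one leads to its parent. Hence one of them is not in $T_\Fam$.
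\end{proof}

In particular, \emph{$H_\Fam$ is connected}: every nonempty proper subset $Z$ of the faces has $\partial Z\neq\emptyset$, and so some edge of $H_\Fam$ leaves $Z$.

We can now turn separators of $H_\Fam$ into separators of $G$. For a set $X$ of faces, let $\Gamma(\Fam,X)$ be the set of all ancestors in $T_\Fam$ of corners of faces in $X$.

\begin{lemma}\label{lem:lift}
If $W$ is a component of $G-\Gamma(\Fam,X)$, then all faces with a corner in $W$ lie in a single component of $H_\Fam-X$.
\end{lemma}
\begin{proof}
None of these faces belongs to $X$. Let $Z$ be the vertex set of a component of $H_\Fam-X$ that contains one of them. Every edge of $H_\Fam$ leaving $Z$ is a side of a face in $X$. By Lemma~\ref{lem:boundary}, all endpoints of edges in $\partial Z$ therefore lie in $\Gamma(\Fam,X)$. So for each $v\in W$, either all faces around $v$ are in $Z$ or none is. The first alternative holds for some vertex of $W$. Since adjacent vertices share a face and $W$ is connected, it holds for all of them.
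\end{proof}

\subsection{Important faces}

If the algorithm had to choose $X$ among all the faces, its running time would be $n^{\Oh(\sqrt{k})}$ even for small $d$. We therefore single out a small set of faces to choose from.

Let $A$ be a nonempty set of faces. Obtain the \emph{core} $K(\Fam,A)$ from $H_\Fam$ by repeatedly deleting a vertex of degree one that is not in $A$, for as long as possible. The core is connected, and $H_\Fam$ consists of the core together with trees hanging from it. Taking the subtree that hangs below a deleted edge, we see that
\begin{equation}\label{eq:pruned}
\text{every deleted edge is the only edge of $H_\Fam$ leaving some set $Z$ with $Z\cap A=\emptyset$.}
\end{equation}
The set $I(\Fam,A)$ of \emph{important faces} consists of $A$ and the vertices that have degree three in the core. It can be computed in polynomial time.

\begin{lemma}\label{lem:count}
$|I(\Fam,A)|\leq 2|\Fam|+2|A|$.
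\end{lemma}
\begin{proof}
The forest $T_\Fam$ has $n-|\Fam|$ edges, so Euler's formula gives $|E(H_\Fam)|-|V(H_\Fam)|=|\Fam|-2$. Deleting a vertex of degree one preserves this difference. If the core is a single vertex, we are done. Otherwise all its degrees are $1$, $2$, or $3$; let $n_i$ be the number of its vertices of degree $i$. Summing $\deg(f)-2$ over the core gives $n_3-n_1=2|\Fam|-4$. As $n_1\leq|A|$, we get $|I(\Fam,A)|\leq|A|+n_3\leq 2|A|+2|\Fam|$.
\end{proof}

\subsection{Balanced separators}

We can now say what the algorithm guesses. A \emph{candidate} is a pair $(\Q,X)$ such that $\Q\subseteq\Obj$ is a nonempty normal family of at most $18\sqrt{k}$ objects, and $X\subseteq I(\Q,A_\Obj)$ is a set of at most $6\sqrt{k}$ faces. This definition makes no reference to the solution, yet every solution is split evenly by some candidate.

\begin{theorem}\label{thm:sep}
For every normal family $\Fam\subseteq\Obj$ of size $k\geq 1$, there is a candidate $(\Q,X)$ such that
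\begin{itemize}
\item[(i)] $\Q\subseteq\Fam$ and $\Gamma(\Q,X)\subseteq\bigcup_{p\in\Q}M_\Fam(p)$; and
\item[(ii)] every component of $G-\Gamma(\Q,X)$ contains $\cen(p)$ for at most $2k/3$ objects $p\in\Fam$.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{Construction.}
Let the weight of a face $f$ be the number of objects $p\in\Fam$ with $f_p=f$. Let $P$ be the union of all paths in $H_\Fam$ with both ends in $A_\Fam$, including one-vertex paths. Every vertex of $P$ outside $A_\Fam$ has degree at least two in $P$, so $P$ survives in the core $K(\Fam,A_\Fam)$.

Suppress all vertices of degree two in $P$ that are not in $A_\Fam$, and discard loops and repeated edges. The resulting planar graph $P'$ has all its vertices in $I(\Fam,A_\Fam)$, so by Lemma~\ref{lem:count} it has at most $4k$ vertices. Apply Theorem~\ref{thm:LT} to $P'$ to obtain a set $X$ of at most $\sqrt{32k}\leq 6\sqrt{k}$ faces. If two faces of $A_\Fam$ are joined by a path in $H_\Fam-X$, then this path lies in $P$, so they are also joined in $P'-X$. Hence
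\begin{equation}\label{eq:balance}
\text{every component of $H_\Fam-X$ has weight at most $2k/3$.}
\end{equation}
As $H_\Fam$ is connected and has weight $k$, the set $X$ is nonempty. Let $\Q$ be the set of owners in $\Fam$ of the corners of faces in $X$. Then $1\leq|\Q|\leq 18\sqrt{k}$. Put $U=\bigcup_{p\in\Q}M_\Fam(p)$.

\medskip\noindent\textbf{Properties (i) and (ii).}
All corners of faces in $X$ lie in $U$, so Lemma~\ref{lem:sub} gives $\Gamma(\Q,X)=\Gamma(\Fam,X)\subseteq U$. This proves (i). If $W$ is a component of $G-\Gamma(\Fam,X)$, then by Lemma~\ref{lem:lift} the faces $f_p$ with $\cen(p)\in W$ lie in a single component of $H_\Fam-X$. So (ii) follows from~\eqref{eq:balance}.

\medskip\noindent\textbf{The pair $(\Q,X)$ is a candidate.}
It remains to show that every $f\in X$ belongs to $I(\Q,A_\Obj)$. This is clear if $f\in A_\Fam$. Otherwise $f$ has degree three in $P$, and it suffices to show that each side $e$ of $f$ is an edge of $K(\Q,A_\Obj)$.

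The edge $e$ belongs to $H_\Fam$ and has both endpoints in $U$, so by Lemma~\ref{lem:sub} it belongs to $H_\Q$. Suppose that it is deleted when $K(\Q,A_\Obj)$ is formed. By~\eqref{eq:pruned}, there is a set $Z$ of faces with
\[
Z\cap A_\Obj=\emptyset\qquad\text{and}\qquad\partial Z\setminus E(T_\Q)=\{e\}.
\]
By Lemma~\ref{lem:boundary} applied to $\Q$, every endpoint of an edge in $\partial Z$ is an ancestor in $T_\Q$ of an endpoint of $e$. By Lemma~\ref{lem:sub}, all these vertices lie in $U$, where $T_\Q$ and $T_\Fam$ agree. Therefore $\partial Z\setminus E(T_\Fam)=\{e\}$, that is, $e$ is also the only edge of $H_\Fam$ leaving $Z$. Then no path of $H_\Fam$ with both ends outside $Z$ can use $e$. Since $A_\Fam\subseteq A_\Obj$ is disjoint from $Z$, this contradicts $e\in E(P)$.
\end{proof}

\subsection{Separability of the problem}

Next we check that every candidate, whether it is a good guess or not, splits the instance into parts that do not interact. Fix a candidate $(\Q,X)$. For each component $W$ of $G-\Gamma(\Q,X)$, viewed as a set of vertices, define
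\begin{align*}
\Obj_W&=\{p\in\Obj\setminus\Q \;:\; \Q\cup\{p\}\text{ is normal and }M_{\Q\cup\{p\}}(p)\subseteq W\},\\
\Cli_W&=\{q\in\Cli \;:\; \pla(q)\in W\text{ and no object of $\Q$ covers $q$}\}.
\end{align*}
By Lemma~\ref{lem:region}, each $p\in\Obj_W$ has $\loc(p)\subseteq W$. So the families $\Obj_W$ are pairwise disjoint.

\begin{lemma}\label{lem:glue}
For every component $W$, let $\Fam_W\subseteq\Obj_W$ be a normal family. Then $\Fam=\Q\cup\bigcup_W\Fam_W$ is normal, and
\[
\Pi(\Fam,\Cli)=\Pi(\Q,\Cli)+\sum_W\Pi(\Fam_W,\Cli_W).
\]
\end{lemma}
\begin{proof}
Write $\phi_\Q(v)=\min_{p\in\Q}\phi_p(v)$. An object $p\in\Obj_W$ owns no vertex outside $W$ in $\Q\cup\{p\}$, so
\begin{equation}\label{eq:outside}
\phi_\Q(v)\leq\phi_p(v)\qquad\text{for all $p\in\Obj_W$ and $v\notin W$.}
\end{equation}

For normality, only pairs $p\in\Fam_W$ and $p'\in\Fam_{W'}$ with $W\neq W'$ need to be checked. Let $v\in\loc(p)\subseteq W$. Normality of $\Q\cup\{p\}$ and~\eqref{eq:outside} give $\phi_p(v)<\phi_\Q(v)\leq\phi_{p'}(v)$, as (N) requires.

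For the revenue, suppose that a client $q$ is covered by some $p\in\Fam_W$ but by no object of $\Q$. By (C) we have $\phi_p(\pla(q))\leq s(q)<\phi_\Q(\pla(q))$. So $\pla(q)\in W$ by~\eqref{eq:outside}, and thus $q\in\Cli_W$. As the sets $\Cli_W$ are disjoint and contain no client covered by $\Q$, the right-hand side counts each client covered by $\Fam$ exactly once, and no other client. It also counts the cost of each object of $\Fam$ exactly once.
\end{proof}

\subsection{The algorithm}

Theorem~\ref{thm:sep} and Lemma~\ref{lem:glue} combine into a recurrence, which the algorithm evaluates.

\begin{lemma}\label{lem:rec}
For $k\geq 1$ we have
\begin{equation}\label{eq:rec}
\Val(\Obj,\Cli,k)=\max_{(\Q,X)}\ \max_{(k_W)}\ \Bigl(\Pi(\Q,\Cli)+\sum_W\Val(\Obj_W,\Cli_W,k_W)\Bigr).
\end{equation}
Here $(\Q,X)$ ranges over the candidates, $W$ over the components of $G-\Gamma(\Q,X)$ with $\Obj_W\neq\emptyset$, and $(k_W)$ over the integer vectors with $0\leq k_W\leq 2k/3$ and $|\Q|+\sum_W k_W=k$. An empty maximum is $-\infty$.
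\end{lemma}
\begin{proof}
By Lemma~\ref{lem:glue}, every finite value in the maximum is the revenue of a normal family of size $k$. So the right-hand side is at most the left-hand side.

Conversely, suppose that an optimum solution $\Fam$ exists, and take the candidate $(\Q,X)$ given by Theorem~\ref{thm:sep}. Let $p\in\Fam\setminus\Q$. By (i), every vertex of $\Gamma(\Q,X)$ is owned by an object of $\Q$ in $\Fam$, and hence also in the subfamily $\Q\cup\{p\}$. So the connected set $M_{\Q\cup\{p\}}(p)$ avoids $\Gamma(\Q,X)$, which means that $p\in\Obj_W$ for the component $W$ containing $\cen(p)$. Thus the normal families $\Fam_W=\Fam\cap\Obj_W$ partition $\Fam\setminus\Q$, and $k_W=|\Fam_W|$ is at most $2k/3$ by (ii). By Lemma~\ref{lem:glue}, the corresponding value in the maximum is at least $\Pi(\Fam,\Cli)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm returns $0$ if $k=0$ and $-\infty$ if $k>|\Obj|$. Otherwise it evaluates~\eqref{eq:rec}, keeping the same graph $G$ in all recursive calls. It goes through the candidates one at a time. For each, it recursively computes $\Val(\Obj_W,\Cli_W,\ell)$ for all $W$ with $\Obj_W\neq\emptyset$ and all $0\leq\ell\leq 2k/3$. The inner maximum is then found in polynomial time by the knapsack dynamic program, which stores for all $i$ and $j$ the best revenue of $j$ objects taken from the first $i$ components. Recording the maximizers yields an optimum family.

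For the running time, we may assume that the original instance has $d\geq 2$ objects. Consider a call with parameter $1\leq k\leq d$. By Lemma~\ref{lem:count} we have $|I(\Q,A_\Obj)|\leq 4d$, so the candidates are found by examining at most
\[
(d+1)^{18\sqrt{k}}\,(4d+1)^{6\sqrt{k}}\leq(5d)^{24\sqrt{k}}
\]
pairs. Each costs polynomial time and at most $dk\leq d^2$ recursive calls. So the maximum time $t(k)$ of a call with parameter at most $k$ satisfies
\[
t(k)\leq(5d)^{26\sqrt{k}}\cdot\bigl(t(\lfloor 2k/3\rfloor)+(c+d+n)^{\Oh(1)}\bigr).
\]
Since $26\sum_{i\geq 0}(2/3)^{i/2}<142$, we obtain
\[
t(k)\leq(5d)^{142\sqrt{k}}\cdot(c+d+n)^{\Oh(1)}=d^{\Oh(\sqrt{k})}\cdot(c+n)^{\Oh(1)}.
\]
The recursion has logarithmic depth and each call stores polynomially much data, so the space is polynomial.
\end{proof}

\end{document}
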